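\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[top=3cm,bottom=3cm,left=2.3cm,right=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\CS}{\mathscr{S}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CV}{\mathcal{V}}

\begin{document}

\title{From weakly asymmetric interacting Brownian motions\\ to the KPZ equation by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Diehl, Gubinelli and Perkowski that the equilibrium fluctuations of weakly asymmetric interacting Brownian motions converge to the stochastic Burgers equation. The second order Boltzmann-Gibbs principle is obtained by applying one integration by parts identity three times. No spectral gap, local limit theorem, equivalence of ensembles or multiscale argument is needed, and the convexity assumption on the potential can be dropped.
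\end{abstract}

\section{Introduction}

According to the \emph{weak KPZ universality conjecture}, a one-dimensional random interface with a small bias towards growth is described on large scales by the Kardar--Parisi--Zhang equation~\cite{KPZ}, and its slope by the stochastic Burgers equation. The first rigorous example, due to Bertini and Giacomin~\cite{BG}, relies on a microscopic Cole-Hopf transform. For stationary models without such a transform one can use the \emph{energy solutions} of Gon\c calves and Jara~\cite{GJ}, in the formulation of Gubinelli and Jara~\cite{GuJ}, whose uniqueness was proved by Gubinelli and Perkowski~\cite{GP}. The main task for a given model is then the \emph{second order Boltzmann-Gibbs principle}, which replaces the microscopic current, under a time integral, by a quadratic function of the conserved field.

Diehl, Gubinelli and Perkowski~\cite{DGP} carried out this program for Brownian motions coupled through a general potential $V$. They follow the scheme of~\cite{GJ}. The Kipnis-Varadhan lemma and a uniform spectral gap~\cite{Caputo} control the replacement of a function by its conditional expectation in a box. The box is enlarged dyadically, and the conditional expectation is then expanded by a second order equivalence of ensembles, which rests on a uniform Edgeworth expansion. Funaki's recent $L^p$ version of the principle~\cite{Funaki}, for convex $V$, goes through the same steps. A time-inhomogeneous, non-equilibrium version of the problem is studied by Yang~\cite{Yang}.

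Shorter arguments are known for special currents. Gon\c calves, Jara and Simon~\cite{GJS} avoid the spectral gap when the current is a polynomial. Jara and Moreno Flores~\cite{JM} avoid it for the O'Connell--Yor polymer, using integration by parts; see also~\cite{Hayashi,HO}. In these last three works the potential becomes quadratic in the scaling limit, so that a Taylor expansion is available. For a fixed potential there is no such small parameter. The purpose of this paper is to show that none is needed.

\bigskip

We now describe the model. For $\alpha\in\R$ and independent standard Brownian motions $(W(k))_{k\in\Z}$, the heights evolve by
\[
 \dd\phi_t(k)=\Big\{\frac{1+\alpha}{2}V'(u_t(k+1))-\frac{1-\alpha}{2}V'(u_t(k))\Big\}\dd t+\dd W_t(k),\qquad u_t(k):=\phi_t(k)-\phi_t(k-1).
\]
With $\Delta_Df(k)=f(k+1)+f(k-1)-2f(k)$ and $\nabla_Df(k)=\frac12(f(k+1)-f(k-1))$, the slopes solve
\begin{equation}\label{eq:u}
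 \dd u_t(k)=\Big(\frac12\Delta_D+\alpha\nabla_D\Big)[V'(u_t)](k)\,\dd t+\dd W_t(k)-\dd W_t(k-1).
\end{equation}
Fix $\lambda\in\R$. We work under the following hypothesis.

\begin{assumption}[A]
$V\in C^2(\R)$, the function $V''$ is bounded, and $\liminf_{|x|\to\infty}\operatorname{sgn}(x)(V'(x)-\lambda)>0$.
\end{assumption}

The probability density $p(x)=Z^{-1}e^{\lambda x-V(x)}$ then has exponential tails. Let $\varrho$ be its mean, $\sigma^2$ its variance and $m_3$ its third centered moment. We start~\eqref{eq:u} from the product measure $\mu=\bigotimes_{k\in\Z}p(u(k))\,\dd u(k)$, independently of $W$.

\begin{theorem}\label{thm:main}
Suppose that Assumption~(A) holds. Take $\alpha=n^{-1/2}$ and $c_n=n^{1/2}\sigma^{-2}$, and set
\[
 v^n_t=n^{-1/2}\sum_{k\in\Z}(u_{n^2t}(k)-\varrho)\,\delta_{k/n+c_nt}.
\]
For every $T>0$, the sequence $(v^n)$ converges in law in $C([0,T],\CS')$ to the unique stationary energy solution of
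\begin{equation}\label{eq:SBE}
 \partial_tv=\frac1{2\sigma^2}\Delta v+\gamma\nabla v^2+\nabla\xi,\qquad \gamma:=-\frac{m_3}{2\sigma^6},
\end{equation}
where $\xi$ is a space-time white noise. At each fixed time, $v_t$ is a white noise with variance $\sigma^2$.
\end{theorem}

\begin{remark}
In~\cite{DGP} it is assumed that $V=\varphi+\psi$ with $\varphi\in C^2$, $1/C\le\varphi''\le C$ and $\psi\in C^2_b$. Then $V''$ is bounded and $V'(x)\to\pm\infty$ as $x\to\pm\infty$, so (A) holds for all $\lambda$. Thus Theorem~\ref{thm:main} contains the main theorem of~\cite{DGP}. It also covers, for instance, $V(x)=\sqrt{1+x^2}$ with $|\lambda|<1$.
\end{remark}

Here is the idea. Put $\zeta=V'-\lambda$ and $w(x)=x-\varrho$. Any function $f$ that is centered under $p$ can be written as $f=\zeta\tilde f-\tilde f'$ for an explicit $\tilde f$. Consequently
\begin{equation}\label{eq:idea}
 f(u(k))-\tilde f(u(k))\,\zeta(u(m))
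\end{equation}
is exactly a divergence, taken along the bonds between $k$ and $m$, and time integrals of divergences are small. If $f$ is also orthogonal to $w$, then $\tilde f$ is centered again. Averaging~\eqref{eq:idea} over $m$ then bounds the time integral of $f$, and the bound survives multiplication by a random coefficient that lives on one side of $k$. The current in the moving frame, $J=\zeta-w/\sigma^2$, is such a function. We use~\eqref{eq:idea} once to turn $J$ into a product of two factors, and once more for each factor to replace it by its projection on $w$. What remains is the Burgers nonlinearity.

Several ingredients are borrowed. The closest earlier argument is the one-block estimate of~\cite[Section~5.1]{JM}, in which $\zeta(u(k))$ is replaced by a block average by telescoping and integration by parts. The map $f\mapsto\tilde f$ is the classical solution of Stein's equation~\cite{Stein}. Our bound for divergences is a form of the Lyons--Zheng decomposition~\cite{LZ}, or It\^o trick~\cite{GuJ}, and Section~\ref{sec:convergence} follows the outline of~\cite{GJ,DGP}. What appears to be new is the use of $\tilde f$ to bring an arbitrary nonlinearity within reach of the telescoping argument, together with the three-step reduction just described. Apart from textbook probability, we quote only Mitoma's tightness criterion and the uniqueness theorem of~\cite{GP}, to which the statement of Theorem~\ref{thm:main} already refers.

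Section~\ref{sec:reversal} identifies the time reversed dynamics. The Boltzmann-Gibbs principle is proved in Section~\ref{sec:BG}, and the convergence in Section~\ref{sec:convergence}. Appendix~\ref{app:SDE} constructs the solution of~\eqref{eq:u}.

\paragraph{Notation} For $f\colon\R\to\R$ we write $\langle f\rangle=\int fp$ and $f_k=f(u(k))$. We keep the functions
\[
 \zeta=V'-\lambda=-p'/p,\qquad w(x)=x-\varrho,\qquad J=\zeta-\sigma^{-2}w.
\]
The norm of $L^2(\mu)$ is $\|\cdot\|$. With $\partial_k=\partial/\partial u(k)$, set
\[
 \partial_k^*=-\partial_k+\zeta_k,\qquad D_j=\partial_j-\partial_{j+1},\qquad D_j^*=\partial_j^*-\partial_{j+1}^*.
\]
A \emph{local function} is a $C^1$ function of time and of finitely many coordinates $u(k)$. The constants in $\lesssim$ may depend on $V$, $\lambda$ and the single-site functions involved. In Section~\ref{sec:convergence} they may also depend on the time horizon, the mollifier $\chi$ and the test function $\eta$.

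\section{The stationary measure and the time reversed process}\label{sec:reversal}

Let $h_t(k)=\phi_t(k)-\phi_0(k)-\alpha\lambda t$ be the centered height increment. Then
\begin{equation}\label{eq:h}
 \dd h_t(k)=b^\alpha_k(u_t)\,\dd t+\dd W_t(k),\qquad u_t(k)=u_0(k)+h_t(k)-h_t(k-1),
\end{equation}
where $b_k^\alpha=\frac12(\zeta_{k+1}-\zeta_k)+\frac\alpha2(\zeta_{k+1}+\zeta_k)$. For a local function $F$, Taylor's formula gives the covariation
\begin{equation}\label{eq:cov}
 \dd[F(\cdot,u),h(j)]_t=D_jF(t,u_t)\,\dd t,
\end{equation}
understood as a limit in probability of sums of products of increments.

\begin{lemma}\label{lem:reversal}
Let $T>0$, $\hat u_t=u_{T-t}$ and $\hat h_t=h_{T-t}-h_T$. On $[0,T]$, the pair $(\hat u,\hat h)$ has the law of the solution of~\eqref{eq:h} with asymmetry $-\alpha$, started from $\mu$. In particular $u_T\sim\mu$, and the processes $\hat W_t(k)=\hat h_t(k)-\int_0^tb_k^{-\alpha}(\hat u_s)\,\dd s$ are independent Brownian motions in the filtration of $(\hat u,\hat h)$.
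\end{lemma}

\begin{proof}
By Appendix~\ref{app:SDE} we may replace $\Z$ by a finite ring. Let $P^\alpha$ be the law of $(u,h)$. Let $P$ be the $\sigma$-finite measure under which $u_0$ is distributed according to Lebesgue measure, $h$ is an independent standard Brownian motion, and $u$ is given by the second formula in~\eqref{eq:h}. Since Lebesgue measure is translation invariant, $P$ is invariant under $(u,h)\mapsto(\hat u,\hat h)$.

Put $U=-\sum_k\log p(u(k))$ and $a_k=\frac12(\zeta_k+\zeta_{k+1})$, so that $b^\alpha_k=-\frac12D_kU+\alpha a_k$. The sums $\sum_ka_kD_kU$ and $\sum_kD_ka_k$ telescope to zero. As the drift is Lipschitz, Girsanov's theorem applies. Combining it with It\^o's formula for $U$ and with~\eqref{eq:cov}, we get
\begin{align*}
 \log\frac{\dd P^\alpha}{\dd P}&=-U(u_0)+\sum_k\int_0^Tb_k^\alpha(u_t)\,\dd h_t(k)-\frac12\sum_k\int_0^Tb^\alpha_k(u_t)^2\,\dd t\\
 &=-\frac{U(u_0)+U(u_T)}2+\alpha\sum_k\int_0^Ta_k(u_t)\circ\dd h_t(k)
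 +\sum_k\int_0^T\Big(\frac{D_k^2U}4-\frac{(D_kU)^2}8-\frac{\alpha^2a_k^2}2\Big)(u_t)\,\dd t.
\end{align*}
The Stratonovich integrals are limits of symmetric Riemann sums, so they change sign under time reversal. The other terms are invariant under time reversal and even in $\alpha$. Hence the image of $P^\alpha$ is $P^{-\alpha}$.
\end{proof}

\section{Second order Boltzmann-Gibbs principle}\label{sec:BG}

In this section $\alpha$ is arbitrary and no constant depends on it. Fix $n\in\N$ and a compact interval $I\subset\R_+$, and write
\[
 \CV(F)=\E\Big[\Big(\int_IF(t,u_{n^2t})\,\dd t\Big)^2\Big].
\]
We use two elementary facts. First, by stationarity and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:CS}
 \CV(F)\le|I|\int_I\|F\|^2\,\dd t.
\end{equation}
Second, if $\langle f\rangle=0$ and each $H_k$ depends only on $(u(i))_{i<k}$, then the $H_kf_k$ are martingale differences under $\mu$, so that
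\begin{equation}\label{eq:orth}
 \Big\|\sum_kH_kf_k\Big\|^2=\langle f^2\rangle\sum_k\|H_k\|^2.
\end{equation}

\subsection{It\^o trick in divergence form}

\begin{lemma}\label{lem:ito}
For any finite family $(B_j)$ of local functions,
\[
 \CV\Big(\sum_jD_j^*B_j\Big)\le\frac4{n^2}\int_I\sum_j\|B_j\|^2\,\dd t.
\]
\end{lemma}

\begin{proof}
By a change of the time variable we may take $n=1$. Let $I=[S,T]$, and abbreviate $B_j=B_j(t,u_t)$ and $\hat B_j=B_j(T-t,\hat u_t)$. Consider the Riemann sums of $B_j$ against $h(j)$ on $I$. The left-point sums converge to $\int_S^TB_j\,\dd h(j)$. The right-point sums are, up to sign, left-point sums for the reversed process, so by Lemma~\ref{lem:reversal} they converge to $-\int_0^{T-S}\hat B_j\,\dd\hat h(j)$. By~\eqref{eq:cov}, the second limit minus the first equals $\int_ID_jB_j\,\dd t$. Since $b_j^\alpha+b_j^{-\alpha}=\zeta_{j+1}-\zeta_j$, this says that
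\[
 \int_ID_j^*B_j\,\dd t=\int_S^TB_j\,\dd W_t(j)+\int_0^{T-S}\hat B_j\,\dd\hat W_t(j).
\]
Sum over $j$ and apply It\^o's isometry to the forward and to the backward part.
\end{proof}

\subsection{Integration by parts at one site}

Let $f\colon\R\to\R$ be continuous, of polynomial growth, and such that $\langle f\rangle=0$. Define
\[
 \tilde f(x)=\frac1{p(x)}\int_x^\infty fp=-\frac1{p(x)}\int_{-\infty}^xfp.
\]

\begin{lemma}\label{lem:stein}
The function $\tilde f$ is $C^1$ and of polynomial growth, and
\[
 \zeta\tilde f-\tilde f'=f,\qquad\langle\tilde f\rangle=\langle fw\rangle,\qquad\langle\tilde fw\rangle=\tfrac12\langle fw^2\rangle.
\]
\end{lemma}

\begin{proof}
By (A) there is $c>0$ such that $p(x+y)\le e^{-cy}p(x)$ for all large $x$ and all $y\ge0$. For such $x$ we get $|\tilde f(x)|\le\int_0^\infty|f(x+y)|e^{-cy}\,\dd y$. The second formula for $\tilde f$ gives the analogous bound near $-\infty$. Finally $(\tilde fp)'=-fp$. This is the first identity, and integrating it against $w$ and $w^2/2$ gives the other two.
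\end{proof}

Let $\CO$ be the set of continuous functions $f$ of polynomial growth with $\langle f\rangle=\langle fw\rangle=0$. For $f\in\CO$ we thus have $\langle\tilde f\rangle=0$. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Let $f\in\CO$ and $\ell\in\N$. For $k<m\le k+\ell$, let $H_{km}$ be a local function that depends only on $t$ and $(u(i))_{i<k}$. Then
\[
 \CV\Big(\sum_{k,m}H_{km}(f_k-\tilde f_k\zeta_m)\Big)\le4\langle\tilde f^2\rangle\frac{\ell^2}{n^2}\int_I\sum_{k,m}\|H_{km}\|^2\,\dd t,
\]
provided the right hand side is finite.
\end{lemma}

\begin{proof}
By~\eqref{eq:orth} the series converges in $L^2(\dd t\otimes\mu)$, so by~\eqref{eq:CS} we may assume that only finitely many $H_{km}$ are nonzero. The function $H_{km}$ depends neither on $u(k)$ nor on $u(m)$. Therefore Lemma~\ref{lem:stein} gives
\[
 H_{km}(f_k-\tilde f_k\zeta_m)=(\partial_k^*-\partial_m^*)(H_{km}\tilde f_k)=\sum_{j=k}^{m-1}D_j^*(H_{km}\tilde f_k).
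\]
So our sum equals $\sum_jD_j^*B_j$, where $B_j=\sum_{k\le j}\tilde f_k\sum_{m>j}H_{km}$. Since $\tilde f$ is centered, \eqref{eq:orth} and the Cauchy-Schwarz inequality yield
\[
 \|B_j\|^2=\langle\tilde f^2\rangle\sum_{k\le j}\Big\|\sum_{m>j}H_{km}\Big\|^2\le\langle\tilde f^2\rangle\,\ell\sum_{k\le j<m}\|H_{km}\|^2.
\]
Each pair $(k,m)$ appears for at most $\ell$ values of $j$. Now apply Lemma~\ref{lem:ito}.
\end{proof}

\subsection{Derivation of the Boltzmann-Gibbs principle}

We first prove a first order principle which allows random coefficients.

\begin{proposition}\label{prop:first}
Let $f\in\CO$. Let $(H_k)_{k\in\Z}$ be local functions such that either every $H_k$ depends only on $t$ and $(u(i))_{i<k}$, or every $H_k$ depends only on $t$ and $(u(i))_{i>k}$. If $\Sigma:=\int_I\sum_k\|H_k\|^2\,\dd t$ is finite, then
\[
 \CV\Big(\sum_kH_kf_k\Big)\lesssim\frac{|I|^{1/2}}n\,\Sigma.
\]
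\end{proposition}

\begin{proof}
The reflected process $(u(-k))_k$ solves~\eqref{eq:u} with asymmetry $-\alpha$ and noise $(-W(-k-1))_k$, so it is enough to treat the first case. If $n|I|^{1/2}\le1$, the claim follows from~\eqref{eq:CS} and~\eqref{eq:orth}. Otherwise let $\ell=\lceil n|I|^{1/2}\rceil$ and $H_{km}=H_k/\ell$ for $k<m\le k+\ell$, and write
\[
 \sum_kH_kf_k=\sum_{k,m}H_{km}(f_k-\tilde f_k\zeta_m)+\sum_m\Big(\sum_kH_{km}\tilde f_k\Big)\zeta_m.
\]
By Lemma~\ref{lem:key}, the first sum contributes $\lesssim\ell n^{-2}\Sigma$. Two applications of~\eqref{eq:orth} show that the second sum has squared norm $\langle\zeta^2\rangle\langle\tilde f^2\rangle\ell^{-1}\sum_k\|H_k\|^2$, so by~\eqref{eq:CS} it contributes $\lesssim|I|\ell^{-1}\Sigma$. Both bounds are of order $n^{-1}|I|^{1/2}\Sigma$.
\end{proof}

Let us compute the constants. From $\zeta p=-p'$ we get $\langle\zeta\rangle=0$, $\langle\zeta w\rangle=1$ and $\langle\zeta w^2\rangle=0$. Hence $J\in\CO$ and $\langle Jw^2\rangle=-m_3/\sigma^2$. By Lemma~\ref{lem:stein}, the function $g:=\tilde J$ is centered and $\langle gw\rangle=-m_3/(2\sigma^2)=\gamma\sigma^4$. Consequently
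\[
 q:=\sigma^{-2}g-\gamma w\in\CO.
\]

\begin{theorem}[Second order Boltzmann-Gibbs principle]\label{thm:second}
Let $\ell\in\N$, and for $k<m\le k+\ell$ let $K_{km}$ be deterministic $C^1$ functions of time. Then
\[
 \CV\Big(\sum_{k,m}K_{km}(J_k-\gamma w_kw_m)\Big)\lesssim\Big(\frac{\ell^2}{n^2}+\frac{|I|^{1/2}}n\Big)\int_I\sum_{k,m}K_{km}^2\,\dd t,
\]
provided the right hand side is finite.
\end{theorem}

\begin{proof}
Since $\zeta=J+\sigma^{-2}w$, we have $g_k\zeta_m=g_kJ_m+q_kw_m+\gamma w_kw_m$. So the sum to be estimated equals
\[
 \sum_{k,m}K_{km}(J_k-g_k\zeta_m)+\sum_m\Big(\sum_{k<m}K_{km}g_k\Big)J_m+\sum_k\Big(\sum_{m>k}K_{km}w_m\Big)q_k.
\]
Apply Lemma~\ref{lem:key} to the first term. Apply Proposition~\ref{prop:first} to the second term with $f=J$, and to the third term with $f=q$. As $g$ and $w$ are centered, the squared norms of the coefficients in brackets add up to $\langle g^2\rangle\sum K_{km}^2$ and $\sigma^2\sum K_{km}^2$, respectively.
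\end{proof}

\begin{remark}
The principle in~\cite{DGP} is stated for general local observables. We treat only the current, which is all that Theorem~\ref{thm:main} requires. On the other hand our kernel $K$ is arbitrary, which lets us insert the mollified Burgers nonlinearity directly.
\end{remark}

\section{Proof of convergence}\label{sec:convergence}

From now on $\alpha=n^{-1/2}$ and $x_k(t)=k/n+c_nt$. For a centered single-site function $f$ and $\psi\in\CS$, let
\[
 X^f_t(\psi)=n^{-1/2}\sum_kf(u_{n^2t}(k))\,\psi(x_k(t)),\qquad\Gamma^n_t(\psi)=n^{1/2}\int_0^tX_s^J(\psi)\,\dd s,
\]
so that $v^n=X^w$. We have $n^{-1}\sum_k\psi(x_k(t))^2\lesssim\|\psi\|_{H^1}^2$. Hence~\eqref{eq:orth}, and Proposition~\ref{prop:first} with $H_k=\psi(x_k)$, give
\begin{equation}\label{eq:bounds}
 \E[X^f_t(\psi)^2]\lesssim\|\psi\|_{H^1}^2,\qquad\E[|\Gamma^n_t(\psi)-\Gamma^n_s(\psi)|^2]\lesssim|t-s|^{3/2}\|\psi\|_{H^1}^2.
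\end{equation}

\subsection{Tightness}

Fix $\eta\in\CS$, and let
\[
 \Delta_n\eta=n^2\big(\eta(\cdot+\tfrac1n)+\eta(\cdot-\tfrac1n)-2\eta\big),\qquad\nabla_n\eta=\tfrac n2\big(\eta(\cdot+\tfrac1n)-\eta(\cdot-\tfrac1n)\big).
\]
Equation~\eqref{eq:u} and summation by parts yield
\[
 \dd v^n_t(\eta)=\Big\{\frac12X^\zeta_t(\Delta_n\eta)-n^{1/2}X^\zeta_t(\nabla_n\eta)+c_nv^n_t(\eta')\Big\}\dd t+\dd M^n_t(\eta),
\]
where
\[
 M^n_t(\eta)=n^{-1/2}\sum_k\int_0^t\big(\eta(x_k(s))-\eta(x_{k+1}(s))\big)\,\dd W_{n^2s}(k).
\]
We replace the discrete derivatives by continuous ones and substitute $\zeta=\sigma^{-2}w+J$. The transport term cancels by the choice of $c_n$, and we obtain
\begin{equation}\label{eq:decomp}
 v^n_t(\eta)=v^n_0(\eta)+\frac1{2\sigma^2}\int_0^tv^n_s(\eta'')\,\dd s+A^n_t(\eta)+M^n_t(\eta)+R^n_t(\eta).
\end{equation}
Here
\[
 A^n_t(\eta)=-\Gamma^n_t(\eta'),\qquad R^n_t(\eta)=\frac{\Gamma^n_t(\eta'')}{2n^{1/2}}+\int_0^tX^\zeta_s(e_n)\,\dd s,
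\]
and $e_n=\frac12(\Delta_n\eta-\eta'')-n^{1/2}(\nabla_n\eta-\eta')$ satisfies $\|e_n\|_{H^1}\lesssim n^{-3/2}$. So for $s,t\in[0,T]$ the bounds~\eqref{eq:bounds} give
\begin{equation}\label{eq:AR}
 \E[|A^n_t(\eta)-A^n_s(\eta)|^2]\lesssim|t-s|^{3/2},\qquad\E[|R^n_t(\eta)-R^n_s(\eta)|^2]\lesssim n^{-1}|t-s|^{3/2}.
\end{equation}
The increment $M^n_t(\eta)-M^n_s(\eta)$ is a Wiener integral. It is centered Gaussian and independent of the history of $u$ up to time $n^2s$. Its variance is at most $(t-s)\|\eta'\|_{L^2}^2$ and converges to this value.

\begin{lemma}\label{lem:tight}
For every $T>0$, the sequence $(v^n,A^n)$ is tight in $C([0,T],\CS')^2$.
\end{lemma}

\begin{proof}
By Mitoma's criterion~\cite{Mitoma}, a sequence is tight in $C([0,T],\CS')$ if its evaluations at each $\eta\in\CS$ are tight in $C([0,T],\R)$. In~\eqref{eq:decomp}, the variables $v^n_0(\eta)$ are bounded in $L^2$. The other terms satisfy Kolmogorov's criterion uniformly in $n$. For the time integral use the first bound in~\eqref{eq:bounds}, for $A^n$ and $R^n$ use~\eqref{eq:AR}, and for $M^n$ use Gaussian fourth moments.
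\end{proof}

\subsection{Identification of the limit}

We recall the notion of solution in the form given in~\cite[Remark~2.7]{GP}. Fix a smooth probability density $\chi$ supported in $[-\frac12,\frac12]$, and let $\chi_\delta=\delta^{-1}\chi(\cdot/\delta)$. For $v\in\CS'$ and $\eta\in\CS$, put
\[
 Q^\delta(v;\eta)=\int_\R(v*\chi_\delta)(z)^2\,\eta'(z)\,\dd z.
\]

\begin{definition}
A process $v$ is a \emph{stationary energy solution} of~\eqref{eq:SBE} if there is a process $\CA$ such that $v$ and $\CA$ have paths in $C(\R_+,\CS')$, $\CA_0=0$, and the following hold for all $\eta\in\CS$.
\begin{enumerate}[i.]
\item Each $v_t$ is a white noise with variance $\sigma^2$.
\item The process $\CA(\eta)$ has zero quadratic variation, that is, $\varepsilon^{-1}\int_0^t(\CA_{s+\varepsilon}(\eta)-\CA_s(\eta))^2\,\dd s\to0$ in probability as $\varepsilon\to0$, for every $t$. Moreover,
\[
 M_t(\eta)=v_t(\eta)-v_0(\eta)-\frac1{2\sigma^2}\int_0^tv_s(\eta'')\,\dd s-\CA_t(\eta)
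\]
is a martingale in the filtration of $(v,\CA)$, with quadratic variation $t\|\eta'\|_{L^2}^2$.
\item For every $T>0$, the pair $(v_{T-t},\CA_{T-t}-\CA_T)_{t\in[0,T]}$ has the martingale property of ii.\ in its own filtration.
\item For every $t$, we have $\CA_t(\eta)=-\gamma\lim_{N\to\infty}\int_0^tQ^{1/N}(v_s;\eta)\,\dd s$ in probability.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem~2.4]{GP}}]\label{thm:unique}
Any two stationary energy solutions of~\eqref{eq:SBE} have the same law.
\end{theorem}

By Lemma~\ref{lem:tight} and a diagonal argument, every subsequence of $(v^n,A^n)$ has a further subsequence that converges in law, on all compact time intervals, to a process $(v,\CA)$ indexed by $\R_+$. Theorem~\ref{thm:main} therefore follows from Theorem~\ref{thm:unique} and the next result.

\begin{theorem}
Every such limit $(v,\CA)$ satisfies i.--iv.
\end{theorem}

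\begin{proof}
\emph{Point i.} The variable $v^n_t(\eta)$ is a weighted sum of i.i.d.\ centered variables with variance $\sigma^2$. The weights are $O(n^{-1/2})$ and their squares add up to $\|\eta\|_{L^2}^2+o(1)$, so Lindeberg's theorem applies.

\emph{Point ii.} By Fatou's lemma, the first bound in~\eqref{eq:AR} holds for $\CA$. Hence the approximate quadratic variation has expectation $O(\varepsilon^{1/2})$. By~\eqref{eq:decomp} and the second bound in~\eqref{eq:AR}, the finite-dimensional distributions of $(v^n,A^n,M^n)$ converge to those of $(v,\CA,M)$. Independence is preserved under convergence in law. So $M_t(\eta)-M_s(\eta)$ is centered Gaussian with variance $(t-s)\|\eta'\|_{L^2}^2$, and it is independent of $(v_r,\CA_r)_{r\le s}$.

\emph{Point iii.} Apply Lemma~\ref{lem:reversal} with horizon $n^2T$. The field $v^n_{T-t}$ is built from $\hat u$ and the points $x_k(T-t)$, so both the asymmetry and the velocity of the frame have changed sign. Thus~\eqref{eq:decomp} holds for $v^n_{T-t}$ with a Wiener integral against $\hat W$, with a remainder that obeys the same bound, and with $A^n_t(\eta)$ replaced by
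\[
 n^{1/2}\int_0^tX^J_{T-s}(\eta')\,\dd s=A^n_{T-t}(\eta)-A^n_T(\eta).
\]
Now argue as for ii.

\emph{Point iv.} Let $\psi=\eta'$ and $\delta\in(0,1)$, and define
\[
 \kappa(x,y)=\int_\R\psi(z)\chi_\delta(z-x)\chi_\delta(z-y)\,\dd z.
\]
This is a symmetric Schwartz function that vanishes for $|x-y|\ge\delta$. The Cauchy-Schwarz inequality gives $\|\kappa\|_{L^2}^2\le\|\chi_\delta\|_{L^2}^2\|\psi\|_{L^2}^2\lesssim\delta^{-1}$. For $k<m$ set $K_{km}=\frac2n\kappa(x_k,x_m)$, which vanishes unless $m\le k+\ell$ for $\ell=\lceil\delta n\rceil$. With all quantities evaluated at macroscopic time $s$, we have
\[
 Q^\delta(v^n_s;\eta)=\sum_{k<m}K_{km}w_kw_m+d^n_s,\qquad d^n_s=\frac1n\sum_k\kappa(x_k,x_k)w_k^2.
\]
The row sums of $K$ are $\sum_mK_{km}=\psi^n_\delta(x_k)$, where $\psi^n_\delta(x)=\frac2n\sum_{j\ge1}\kappa(x,x+j/n)$. Therefore
\begin{equation}\label{eq:final}
 A^n_t(\eta)+\gamma\int_0^tQ^\delta(v^n_s;\eta)\,\dd s
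 =\Gamma^n_t(\psi_\delta^n-\psi)-\int_0^t\sum_{k<m}K_{km}(J_k-\gamma w_kw_m)\,\dd s+\gamma\int_0^td^n_s\,\dd s.
\end{equation}
We bound the second moments of the three terms on the right as $n\to\infty$, with $\delta$ fixed.

For the first term, the Riemann sums $\psi^n_\delta$ converge in $H^1$ to
\[
 \psi_\delta(x)=2\int_0^\infty\kappa(x,x+y)\,\dd y=\int_\R\psi(x+z)\,(F_\delta^2)'(z)\,\dd z,\qquad F_\delta(z)=\int_{-\infty}^z\chi_\delta.
\]
Since $(F_\delta^2)'$ is a probability density on $[-\delta/2,\delta/2]$, we have $\|\psi_\delta-\psi\|_{H^1}\lesssim\delta$. By~\eqref{eq:bounds}, this term contributes $O(\delta^2)$.

For the second term, $\sum_{k<m}K_{km}^2\to2\|\kappa\|_{L^2}^2\lesssim\delta^{-1}$ uniformly in time, while $\ell/n\to\delta$. By Theorem~\ref{thm:second}, this term contributes $O(\delta)$.

For the third term, the variance of $d^n_s$ tends to zero and its mean tends to
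\[
 \sigma^2\int_\R\kappa(x,x)\,\dd x=\sigma^2\|\chi_\delta\|_{L^2}^2\int_\R\eta'=0,
\]
both uniformly in $s$. So this term vanishes in the limit.

It remains to pass to the limit on the left of~\eqref{eq:final}. By~\eqref{eq:bounds}, the map $z\mapsto(v^n_s*\chi_\delta)(z)^2$ is bounded and Lipschitz with values in $L^1(\mathbb P)$, uniformly in $n$ and $s$. By i., the same is true for $v$. The $z$-integral in $Q^\delta$ is thus approximated in $L^1(\mathbb P)$, uniformly, by finite Riemann sums, whose time integrals are continuous functionals of the path. Hence the left hand side of~\eqref{eq:final} converges in law to the same expression for $(v,\CA)$, and Fatou's lemma gives
\[
 \E\Big[\Big|\CA_t(\eta)+\gamma\int_0^tQ^\delta(v_s;\eta)\,\dd s\Big|^2\Big]\lesssim\delta.
\]
Taking $\delta=1/N$ proves iv.
\end{proof}

\appendix
\section{Construction and periodic approximation of the dynamics}\label{app:SDE}

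The drift in~\eqref{eq:u} at site $k$ is a Lipschitz function of $u(k-1)$, $u(k)$ and $u(k+1)$. Picard iteration therefore produces an adapted solution with $\sup_k\E[\sup_{t\le T}u_t(k)^2]<\infty$ for all $T$. This bound shows that $v^n$ and $A^n$ have continuous paths in $\CS'$, and it justifies the summation by parts in Section~\ref{sec:convergence}.

Let $(u^N,h^N)$ solve~\eqref{eq:h} on the ring $\{-N,\dots,N\}$, with the same initial values and Brownian motions at these sites. Then $u^N$ obeys the same moment bound, uniformly in $N$. Set
\[
 E_j(t)=\max_{|k|\le j}\E\Big[\sup_{s\le t}|u_s(k)-u^N_s(k)|^2\Big].
\]
The two systems have the same equations at the sites $|k|<N$, so $E_j(t)\le C\int_0^tE_{j+1}(s)\,\dd s$ for $j<N$ and $t\le T$. Iterating,
\[
 E_j(T)\le\frac{(CT)^{N-j}}{(N-j)!}\,E_N(T)\longrightarrow0\qquad(N\to\infty).
\]
Thus $u^N(k)\to u(k)$, and then $h^N(k)\to h(k)$, uniformly on $[0,T]$ in $L^2(\mathbb P)$, for every $k$. In particular, the identity in law of Lemma~\ref{lem:reversal} passes from the ring to $\Z$. The same iteration gives uniqueness among solutions for which $\E[\sup_{t\le T}u_t(k)^2]$ grows at most polynomially in $k$, so $u$ is the process considered in~\cite{DGP}.

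\begin{thebibliography}{99}

\bibitem{BG} L.~Bertini and G.~Giacomin. Stochastic Burgers and KPZ equations from particle systems. \emph{Comm. Math. Phys.} 183 (1997), 571--607.

\bibitem{Caputo} P.~Caputo. Uniform Poincar\'e inequalities for unbounded conservative spin systems: the non-interacting case. \emph{Stochastic Process. Appl.} 106 (2003), 223--244.

\bibitem{DGP} J.~Diehl, M.~Gubinelli and N.~Perkowski. The Kardar--Parisi--Zhang equation as scaling limit of weakly asymmetric interacting Brownian motions. \emph{Comm. Math. Phys.} 354 (2017), 549--589. arXiv:1606.02331.

\bibitem{Funaki} T.~Funaki. $L^p$-Boltzmann-Gibbs principle via Littlewood-Paley-Stein inequality. arXiv:2512.05687.

\bibitem{GJ} P.~Gon\c calves and M.~Jara. Nonlinear fluctuations of weakly asymmetric interacting particle systems. \emph{Arch. Ration. Mech. Anal.} 212 (2014), 597--644.

\bibitem{GJS} P.~Gon\c calves, M.~Jara and M.~Simon. Second order Boltzmann-Gibbs principle for polynomial functions and applications. \emph{J. Stat. Phys.} 166 (2017), 90--113.

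\bibitem{GuJ} M.~Gubinelli and M.~Jara. Regularization by noise and stochastic Burgers equations. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 1 (2013), 325--350.

\bibitem{GP} M.~Gubinelli and N.~Perkowski. Energy solutions of KPZ are unique. \emph{J. Amer. Math. Soc.} 31 (2018), 427--471. Numbering as in arXiv:1508.07764.

\bibitem{Hayashi} K.~Hayashi. Derivation of coupled KPZ equations from interacting diffusions driven by a single-site potential. arXiv:2208.05374.

\bibitem{HO} K.~Hayashi and S.~Olla. Nonlinear fluctuations for a chain of weakly anharmonic oscillators with stochastic perturbation. arXiv:2510.12922.

\bibitem{JM} M.~Jara and G.~R. Moreno Flores. Stationary directed polymers and energy solutions of the Burgers equation. \emph{Stochastic Process. Appl.} 130 (2020). arXiv:1908.06591.

\bibitem{KPZ} M.~Kardar, G.~Parisi and Y.-C. Zhang. Dynamic scaling of growing interfaces. \emph{Phys. Rev. Lett.} 56 (1986), 889--892.

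\bibitem{LZ} T.~J. Lyons and W.~Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158 (1988), 249--271.

\bibitem{Mitoma} I.~Mitoma. Tightness of probabilities on $C([0,1];\CS')$ and $D([0,1];\CS')$. \emph{Ann. Probab.} 11 (1983), 989--999.

\bibitem{Stein} C.~Stein. \emph{Approximate Computation of Expectations}. IMS Lecture Notes--Monograph Series 7, 1986.

\bibitem{Yang} K.~Yang. Time-inhomogeneous KPZ equation from non-equilibrium Ginzburg-Landau SDEs. arXiv:2303.01499.

\end{thebibliography}

\end{document}
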